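\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Ice on a cone: exact flippability of a triangular defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ice systems evolve by flipping rings, and a ring can flip only when its arrows circulate. Square ice on a sphere can absorb the curvature in eight triangular rings. Their flippability has been estimated as $4/7$ by a Pauling-like count, and enumerated on clusters of up to 48 vertices. We determine it exactly in the thermodynamic limit. A triangle surrounded by square ice is flippable with probability $3\sqrt3/(2\pi)-1/4\approx57.70\%$. This value does not depend on how the lattice is closed off far from the defect, and the finite-size error is bounded by a power law. To prove this, we embed the defect in a rosette of rhombi with a positive semidefinite transfer matrix. The Yang--Baxter equation then yields two functional equations, which we solve. We also show that a quadrilateral far from any defect has flippability between $38.0\%$ and $49.2\%$. The excess flippability of triangles therefore persists on arbitrarily large spheres.
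\end{abstract}

\maketitle

\section{Introduction}

In ice, each oxygen atom keeps two hydrogen atoms close and two at a distance~\cite{BF}. With an arrow on every bond, this becomes a rule on a four-coordinated network: two arrows enter each vertex and two leave. The allowed configurations form a Coulomb phase~\cite{Henley}. The simplest move between them reverses the arrows around a ring, and it is available only if those arrows circulate. The fraction of configurations in which they do so is the `flippability' of the ring.

Sivaramakrishnan and Ganesh~\cite{SG} proposed that defect rings modify local dynamics through this quantity. Following Pauling~\cite{Pauling}, they ignored the surroundings of a ring of size $M$ and obtained a flippability of $2^{M+1}/(1+3^M)$. They also enumerated the ice configurations on four sphere-like clusters, finding triangles more flippable than quadrilaterals. Neither approach settles what happens in a large system, where the surroundings have long-range correlations.

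Much more is known about the flat lattice. Lieb found its entropy~\cite{Lieb}, and the entropy per vertex is unchanged by a sparse set of defects~\cite{BBC}. The height function has logarithmic variance~\cite{DHLRR}, and recent work establishes Gaussian scaling limits for six-vertex heights~\cite{DKLM,OAI}. These results do not give probabilities at a defect. A natural tool for that purpose is Baxter's corner transfer matrix~\cite{Baxter}, which leads to difference equations for correlations~\cite{JMN}. In the gapless regime, which contains square ice, Jimbo and Miwa found an integral solution with an arbitrary shift~\cite{JM}. They conjectured that one value of the shift describes the flat lattice.

In this article, we find the exact flippability of a triangular defect. We use a two-site form of these difference equations, related to the reduced equations of Ref.~\cite{BJMST}, with the shift set by the cone angle. We derive both the equations and the analyticity of their solution from a finite lattice, so that no corner-transfer-matrix hypothesis is needed.

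\section{A triangular ring: loops and flippability}
\label{sec.loops}

Take three $N\times N$ arrays of square-lattice vertices and join them side to side, as three faces meet at the corner of a cube. We call this patch $\Lambda_N$. Its central ring is a triangle and its other faces are quadrilaterals. Bonds that leave the patch are called legs.

Let $G$ be any finite four-coordinated network that contains $\Lambda_N$. It need not be planar outside the patch. With all ice configurations on $G$ equally likely, our main result is
\begin{equation}
\left|f_{\rm tri}-\Big(\frac{3\sqrt3}{2\pi}-\frac14\Big)\right|\le CN^{-\eta},
\label{eq.main}
\end{equation}
where $f_{\rm tri}$ is the flippability of the central triangle, and $C$ and $\eta>0$ are absolute constants.

We begin with a standard loop decomposition~\cite{LV}. At each vertex, the four bonds can be paired in three ways. A choice at every vertex breaks $G$ into closed loops. Orienting the loops gives an ice configuration, and each ice configuration is compatible with exactly two pairings at every vertex. Ice is therefore a model with equal weights for the pairings and weight 2 for each loop. By a \emph{loop model} we mean the same construction with arbitrary nonnegative pairing weights. A vertex with equal weights is an \emph{ice vertex}.

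Let $s_i=\pm1$ record whether bond $i$ of the triangle points anticlockwise. The ring is flippable when $s_1=s_2=s_3$, so that
\begin{equation}
f_{\rm tri}=\tfrac14\big(1+\la s_1s_2\ra+\la s_2s_3\ra+\la s_3s_1\ra\big).
\label{eq.f}
\end{equation}
Let $g$ be the probability that bonds 1 and 2 lie on the same loop. If they meet at an ice vertex, then
\begin{equation}
g=\tfrac12\big(1+\la s_1s_2\ra\big).
\label{eq.g}
\end{equation}
To see this, fix the pairings at all other vertices. If these join bond 1 to bond 2, both sides equal one. Otherwise, one pairing at the common vertex puts the bonds on different loops, with relative weight 4. The other two put them on a single loop, each with weight 2, once with $s_1s_2=1$ and once with $s_1s_2=-1$. Both sides then equal $1/2$.

The quantity $g$ depends only weakly on the distant surroundings. If two loop models both contain $\Lambda_N$, made of ice vertices, their values of $g$ obey
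\begin{equation}
|g-g'|\le q_N\le C'N^{-\eta}.
\label{eq.insens}
\end{equation}
The same bound holds for the central ring of a flat patch with four quadrants. The proof is in Appendix~\ref{app.surround}. We are thus free to choose surroundings that make the calculation tractable.

\section{Square ice on a cone}

\subsection{A rosette of rhombi}
\label{sec.rosette}

We introduce the six-vertex weights
\begin{equation}
a=\sin(2\pi/3-u),\qquad b=\sin u,\qquad c=\sqrt3/2 .
\end{equation}
The matrix $R(u)$ acts on two arrows. It multiplies $\uparrow\uparrow$ and $\downarrow\downarrow$ by $a$, and acts as $\left(\begin{smallmatrix}c&b\\b&c\end{smallmatrix}\right)$ on $\uparrow\downarrow,\downarrow\uparrow$. Equivalently,
\begin{equation}
R(u)=\frac{a+c-b}{2}\,\mathbf 1+\frac{a+b-c}{2}\,\Pi+\frac{b+c-a}{2}\,|v\ra\la v| ,
\end{equation}
where $\Pi$ exchanges the arrows and $|v\ra=|\!\uparrow\downarrow\ra+|\!\downarrow\uparrow\ra$. The three terms are the three pairings.

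For $0\le u\le\pi/3$, their coefficients are nonnegative, as are the eigenvalues $a$ and $c\pm b$. At $u=\pi/3$ we have an ice vertex. The matrix is symmetric and obeys $R(u)R(-u)\propto\mathbf 1$. It also satisfies the Yang--Baxter equation~\cite{Baxter},
\begin{equation}
R_{12}(u)R_{23}(u+u')R_{12}(u')=R_{23}(u')R_{12}(u+u')R_{23}(u).
\end{equation}
Both $R$ and $|v\ra\la v|$ commute with the group $O(2)$ generated by rotations about the $z$ axis and by reversal of all arrows.

Fix an integer $k$ and an even $N$, and set $m=3k$ and $\varepsilon=\pi/m$. Consider $k+1$ slots, each holding $N$ arrows, with slot 1 innermost. For $1\le\ell\le k$, let $B_\ell$ be the $N\times N$ array of vertices $R(\ell\varepsilon)$ that carries the lines of slot $\ell$ across those of slot $\ell+1$. Let $B_{k+1}=(|v\ra\la v|)^{\otimes N/2}$ act on slot $k+1$, capping its lines in pairs. We define the \emph{rosette} as the loop model with partition function
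\begin{equation}
\Tr\,(U_eU_o)^m,\qquad U_o=\prod_{\ell\ \rm odd}B_\ell,\qquad U_e=\prod_{\ell\ \rm even}B_\ell .
\end{equation}

Geometrically, $m$ bundles of $N$ lines circle the centre. Bundle $j$ starts at the caps and crosses bundles $j-k,\dots,j-1$ on its way in. It reaches slot 1, and then crosses $j+1,\dots,j+k$ on its way out. Indices are taken modulo $m$, and bundles $i$ and $i+\ell$ cross with parameter $\ell\varepsilon$. The $N$ bonds of bundle $j$ in slot 1 form \emph{ray} $j$. We number them outwards from the centre.

The rosette can be rearranged, as in Baxter's $Z$-invariant models~\cite{BaxterZ}. For $0<j\le k$, the crossings among bundles $0,\dots,j$ form a subdiagram that reverses their order. By the Yang--Baxter equation, any reversal in which each pair of bundles crosses once gives the same operator. We may first bring bundle $j$ next to bundle 0, then cross these two, and finish the reversal outside slot 1. Rays $0$ and $j$ are now joined directly by one $N\times N$ array of vertices $R(j\varepsilon)$. Operators inserted on these two rays are undisturbed, and the result is again a loop model.

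In particular, we can do this with $j=k$ in the three disjoint sectors between rays $0$, $k$ and $2k$. The rearranged rosette contains $\Lambda_N$, made of ice vertices. The first bonds of the three rays form its triangle.

\subsection{Correlations around the tip}

Reflection positivity~\cite{FILS} takes a simple form here. Each array $B_\ell$ is a diamond, which can be written as $W^{T}R^{\otimes N}W$ by splitting off its middle row. Hence $U_o$ and $U_e$ are positive semidefinite. So is the real symmetric matrix $T=U_e^{1/2}U_oU_e^{1/2}$.

Operators on slot 1 commute with $U_e$. The correlation between the first bonds of rays $0$ and $j$ is therefore
\begin{equation}
Z(u)=\frac{\Tr\big(T^{(\pi-u)/\varepsilon}\,\sigma_1^z\,T^{u/\varepsilon}\,\sigma_1^z\big)}{\Tr T^{m}},
\label{eq.Z}
\end{equation}
evaluated at $u=j\varepsilon$. We define $X(u)$ in the same way with $\sigma^x_1$.

Equation~(\ref{eq.Z}) makes sense for all $0<\operatorname{Re}u<\pi$. In the eigenbasis of $T$, each function takes the form $\int e^{-ux}\,d\lambda(x)$ with a positive measure $\lambda$. Each is bounded by one, by the weighted arithmetic--geometric mean inequality, and obeys
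\begin{equation}
Z(\pi-u)=Z(u),\qquad X(\pi-u)=X(u).
\label{eq.sym}
\end{equation}

For an operator $O$ on ray 0, write $\la O\ra_0=\Tr(T^mO)/\Tr T^m$. This expectation is invariant under $O(2)$ and under transposition of $O$. We now let $k,N\to\infty$ along a subsequence on which $\la O\ra_0$ converges for every $O$ acting on finitely many bonds. By Helly's selection theorem, we can also make $Z$ and $X$ converge locally uniformly in the strip. The limits remain bounded Laplace transforms of positive measures and obey Eq.~(\ref{eq.sym}). From here on, $Z$, $X$ and $\la\cdot\ra_0$ denote these limits.

At $u=\pi/3$, the rearranged rosette shows that $Z$ is the limit of $\la s_1s_2\ra$. Likewise $X$ is the limit of $g$, since a loop carrying a single $\sigma^x$ has weight zero. Equation~(\ref{eq.g}) gives
\begin{equation}
X(\pi/3)=\tfrac12\big[1+Z(\pi/3)\big].
\label{eq.geom}
\end{equation}

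\subsection{Exchange relations}

We next examine small $u$. Expand an operator in products of Pauli matrices, and let $\|\cdot\|$ be the sum of the moduli of the coefficients. Inserting one such product in a loop model replaces the weight 2 of each loop by the trace of a $2\times2$ unitary matrix. Every expectation value is therefore bounded by the norm $\|\cdot\|$.

Rearrange the finite rosette so that rays $0$ and $j$ are joined by a single array, with $u=j\varepsilon<\pi/3$. The first line of bundle $j$ reaches position 1 through the row $R_{12}V_N$, where
\[
V_n=R_{23}R_{34}\cdots R_{n,n+1},\qquad V_1=\mathbf 1 .
\]
The rest of the array does not touch position 1. Let $\sigma$ stand for $\sigma^z_1$ or $\sigma^x_1$, and move the insertion on ray $j$ back through this row. The correlation becomes the expectation of $V_N^{-1}AV_N$, with
\begin{equation}
A=R_{12}^{-1}\,\sigma\,R_{12}\,\sigma .
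\label{eq.A}
\end{equation}

For any two-site operator $A$, set $\Delta_1=A$ and $\Delta_n=V_n^{-1}AV_n-V_{n-1}^{-1}AV_{n-1}$. As $V_{n-1}^{-1}AV_{n-1}$ acts only on the first $n$ positions,
\[
\Delta_{n+1}=R_{n+1,n+2}^{-1}\,\Delta_n\,R_{n+1,n+2}-\Delta_n .
\]
Since $R(0)\propto\mathbf 1$, it follows that $\|\Delta_n\|\le(K|u|)^{n-1}\|A\|$ for small complex $u$, with $K$ a constant.

The terms with $n<N$ act on ray 0, so their expectations can be evaluated in the original rosette. The last term is exponentially small in $N$. In the limit, $Z(u)$ and $X(u)$ for small $u>0$ are given by
\begin{equation}
\sum_{n\ge1}\la\Delta_n\ra_0\equiv\Tr[D(u)A].
\label{eq.D}
\end{equation}
This defines a $4\times4$ matrix $D(u)$ of unit trace, analytic in a disc around $u=0$. It has two further properties.

First, $D$ commutes with $O(2)$. It is thus a combination of the normalized projectors onto three subspaces: the span of $\uparrow\uparrow$ and $\downarrow\downarrow$, the state $\uparrow\downarrow+\downarrow\uparrow$, and the state $\uparrow\downarrow-\downarrow\uparrow$. The three coefficients sum to one.

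Second, $V_n(u)^T\propto V_n(-u)^{-1}$. Invariance of $\la\cdot\ra_0$ under transposition then gives $D(-u)=D(u)^T=D(u)$. The three coefficients are even functions of $u$.

To evaluate Eq.~(\ref{eq.D}), write $\bar a=a(-u)$, so that $a,\bar a=c\cos u\pm b/2$. We also set
\begin{equation}
P=a\bar a=\tfrac34-b^2,\qquad Q=a^2+\bar a^2=\tfrac32-b^2 .
\end{equation}
Using Eq.~(\ref{eq.A}), the three projectors contribute the following values of $(Z,X)$:
\begin{equation}
\Big(1,\ \frac ca\Big),\qquad
\Big(\frac{c-b}{c+b},\ \frac{c-b}{\bar a}\Big),\qquad
\Big(\frac{c+b}{c-b},\ \frac{c+b}{\bar a}\Big).
\label{eq.three}
\end{equation}
Define $Y(u)=X(u)-bZ(u)/(2\sqrt3)$. Substitution shows that each pair in Eq.~(\ref{eq.three}) satisfies
\begin{align}
Y(u)+Y(-u)&=\frac{3\cos u}{2P},\label{eq.E1}\\
a^2Z(u)+\bar a^2Z(-u)&=\frac32+2\sqrt3\,b\Big[Y(u)-\frac ca\Big].\label{eq.E2}
\end{align}
Indeed, both sides of Eq.~(\ref{eq.E2}) equal $Q$ for the first pair. For the other two, they equal $(\frac98+\frac34b^2-b^4\mp3b^2\cos u)/P$. As the coefficients are even and sum to one, the actual correlations satisfy both equations near $u=0$.

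Positivity extends these relations beyond the disc. By Landau's theorem, the Laplace transform of a positive measure on a half-line is singular at the real point of its line of convergence~\cite{Widder}. Apply this to the part of $\lambda$ on $x>0$. Our functions continue analytically through $u=0$, so their integrals must converge for some negative $u$. With Eq.~(\ref{eq.sym}), $Z$ and $X$ are analytic and bounded in a strip $-\delta<\operatorname{Re}u<\pi+\delta$, for some small $\delta>0$. By analytic continuation, Eqs.~(\ref{eq.E1}) and (\ref{eq.E2}) hold throughout $|\operatorname{Re}u|<\delta$.

\subsection{Exact flippability}

The cone of three quadrants has a special feature. The factor $b=\sin u$ shares the symmetry of Eq.~(\ref{eq.sym}), so that $Y(\pi-u)=Y(u)$. Equation~(\ref{eq.E1}) is then a closed difference equation for $Y$. With $w=\frac12-u/\pi$, one solution is
\begin{equation}
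Y_0(u)=\frac{18\,w\cos u-\sqrt3\,\sin u}{12\,P}.
\end{equation}
It has the required symmetry. It is analytic in the strip, as its numerator vanishes at $u=\pi/3$ and $2\pi/3$.

The difference $Y-Y_0$ changes sign under $u\to u+\pi$, and so extends to an entire function. It is $O(e^{|\operatorname{Im}u|})$ and symmetric about $\pi/2$, which leaves only
\begin{equation}
Y=Y_0-\frac{\alpha\sin u}{2\sqrt3}
\label{eq.alpha}
\end{equation}
for a constant $\alpha$. Appendix~\ref{app.alpha} shows that Eqs.~(\ref{eq.geom}) and (\ref{eq.E2}) force $\alpha=0$.

At $u=\pi/3$, l'H\^opital's rule gives $Y_0=\sqrt3/(2\pi)+1/3$. At the same point, Eq.~(\ref{eq.geom}) gives $Y=X-Z/4=1/2+Z/4$. We conclude that
\begin{equation}
Z(\pi/3)=\frac{2\sqrt3}{\pi}-\frac23 .
\label{eq.ss}
\end{equation}

Every sufficiently large rosette contains a given patch $\Lambda_N$ after rearrangement. By Eqs.~(\ref{eq.g}) and (\ref{eq.insens}), each $\la s_is_j\ra$ on $G$ lies within $2q_N$ of the value in Eq.~(\ref{eq.ss}). Inserting this into Eq.~(\ref{eq.f}) proves Eq.~(\ref{eq.main}).

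\section{Square ice on a sphere}

The clusters of Ref.~\cite{SG} are obtained by repeated rectification of an octahedron. Their duals begin with the cube and the rhombic dodecahedron. Two further rectifications divide each face of the dual into four. A cluster therefore has $V=6N^2$ or $V=12N^2$ vertices, with $N$ a power of two, and each of its eight triangles sits at the centre of a copy of $\Lambda_N$. Along the entire series,
\begin{equation}
f_{\rm tri}=\frac{3\sqrt3}{2\pi}-\frac14+O(V^{-\eta/2}).
\end{equation}
Table~\ref{tab.f} compares this limit with earlier values. The Pauling-like estimate is too low by about $0.56$ percentage points.

\begin{table}[h]
\begin{tabular}{|l|c|c|}
\hline
\textbf{System} & \textbf{Vertices} & $f_{\rm tri}$\\
\hline\hline
Octahedron & 6 & 52.63\%\\
Cuboctahedron & 12 & 64\%\\
Rhombicuboctahedron & 24 & 58.64\%\\
Expanded cuboctahedron & 48 & 58.38\%\\
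Pauling-like estimate & -- & 57.14\%\\
\hline\hline
Exact limit & $\infty$ & $3\sqrt3/(2\pi)-1/4=57.699\ldots\%$\\
\hline
\end{tabular}
\caption{Flippability of a triangle. The first five rows are quoted from Ref.~\cite{SG}.}
\label{tab.f}
\end{table}

We can also compare triangles with the background. For a quadrilateral at the centre of a flat $2N\times2N$ patch, Appendix~\ref{app.quad} gives
\begin{equation}
\rho-O(N^{-\eta})\le f_{\rm quad}\le\rho+\frac19+O(N^{-\eta}),\qquad
\rho=\frac{3\sqrt3}{2}-\frac53-\frac{\sqrt3}{\pi}=0.38008\ldots
\label{eq.quad}
\end{equation}
On a large sphere, a triangle is thus more flippable than any quadrilateral far from the defects, by at least $8.5$ percentage points.

\section{Discussion}

We have found the flippability of a triangular defect in closed form, with all correlations in the surrounding ice included. The value is a property of the defect itself. It applies to spheres, cones and any other four-coordinated network in which a triangle has a large square-lattice neighbourhood. It also equals the limiting expectation of the triangle-flip operator in the equal-amplitude superposition of ice configurations. The ground state of the pure tunnelling Hamiltonian of Ref.~\cite{SG} is a different state, which we have not addressed.

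Some questions remain open. We have bounded $f_{\rm quad}$ without evaluating it, and we have not determined the best exponent $\eta$. Nor have we proved that flippability decreases for all ring sizes. For a cone of $M$ quadrants, the symmetry in Eq.~(\ref{eq.sym}) becomes $u\to M\pi/3-u$. For quadrilaterals and pentagons, $\sin u$ does not share this symmetry and the equations do not decouple as above. The flippability of these rings also involves correlations among four bonds, which could be studied with more insertions on the rosette.

\appendix

\section{Independence of the surroundings}
\label{app.surround}

We prove Eq.~(\ref{eq.insens}). The argument is the same for three or four quadrants. It combines the even-subgraph expansion of Nagle~\cite{Nagle}, a cluster expansion of Ashkin--Teller type~\cite{PV}, and the spin representation of heights used in Ref.~\cite{GP}.

\emph{An Ising ferromagnet.} Summing over all pairings outside the patch leaves a nonnegative combination of pairings of its legs. It suffices to treat one such pairing.

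Instead of orienting each loop, give it a colour $\chi=\pm1$. Then $g=\la\chi_1\chi_2\ra$. After summing over its pairings, a vertex has weight 3 if its four colours agree, 1 if each colour appears twice, and 0 otherwise. We may therefore write the colour of each bond as the product of Ising spins on its two adjacent faces. This includes the boundary faces, which lie between consecutive legs.

The faces form a black and a white sublattice, with the central face black. Call their spins $\mu$ and $\nu$. The vertex weight is
\begin{equation}
1+2\,\delta_{\mu\mu'}\delta_{\nu\nu'}\propto 3^{(\mu\mu'+\nu\nu'+\mu\mu'\nu\nu')/4}.
\label{eq.ising}
\end{equation}
All couplings are ferromagnetic. Pairing two legs forces their colours to agree, which is a further ferromagnetic coupling of infinite strength.

In such a model, spin correlations are nondecreasing in every coupling~\cite{KS}. Hence
\[
\la\chi_1\chi_2\ra_{\rm free}\le g\le\la\chi_1\chi_2\ra_+ ,
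\]
where the leg colours are unconstrained on the left and all $+$ on the right.

Under both of these boundary conditions, the pairings inside the patch produce closed loops and a fixed number of open strands. Each strand has two possible colours in the first case and one in the second. The pairings thus have the same distribution in both cases. The two bounds differ by the probability that bonds 1 and 2 lie on different open strands. This is at most the probability that bond 1 lies on an open strand, which is $\la\chi_1\ra_+$. We set $q_N=\la\chi_1\ra_+$, with all boundary spins fixed to $+$.

\emph{Reduction to a connection probability.} Each vertex defines an edge between its two black faces, and another between its two white faces. Expand the left side of Eq.~(\ref{eq.ising}), and let $\omega$ be the set of vertices at which the second term is chosen. Given $\omega$, the spins are constant on its black and white clusters. They are $+$ on clusters that touch the boundary, and independent and unbiased on the others. It follows that $q_N\le\la\mu_0\ra_+$, where $0$ is the central face.

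We now sum over the white spins. The white clusters of $\omega$ that avoid the boundary are the bounded faces of the black graph with edge set $\omega^c$. By Euler's formula, their contribution, multiplied by $2^{|\omega|}$, is proportional to $2^{n(\omega^c)}$. Here $n(\omega^c)$ counts the black clusters of $\omega^c$.

Write this factor as a sum over new black spins $t=\pm1$, constant on those clusters. Summing over $\omega$ leaves a weight $\delta_{\mu\mu'}+\delta_{tt'}$ on each black edge. In terms of $\xi=\mu t$, the weight is $2\delta_{\mu\mu'}$ if $\xi=\xi'$, and 1 otherwise. Given $\xi$, the spin $\mu$ is therefore constant on each cluster of equal $\xi$. It is unbiased unless that cluster meets the boundary. Thus
\begin{equation}
q_N\le\Pr(\text{a path of constant $\xi$ joins $0$ to the boundary}).
\label{eq.path}
\end{equation}

Let $U$ be the set of black faces with $\xi=+$. Summing over $\mu$ and using Euler's formula again, the weight of $\xi$ is proportional to
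\begin{equation}
2^{\beta(U)+\beta(U^c)} .
\label{eq.xi}
\end{equation}
Here $\beta(U)$ is the number of independent cycles among the black edges with both ends in $U$, after all boundary faces are merged into one.

The cycle space for $U\cap U'$ is the intersection of those for $U$ and $U'$, while that for $U\cup U'$ contains their sum. So $\beta$ is supermodular, and Eq.~(\ref{eq.xi}) satisfies the FKG lattice condition. Increasing events are then positively correlated, and conditional distributions increase with the conditioning spins~\cite{FKG}.

\emph{Circuits.} Let $\mathcal D$ be a flat domain bounded by a circuit of black faces, and condition on $\xi=-$ on and outside this circuit. Inside, $\xi$ is distributed as $-(-1)^{h/2}$, where $h$ is the uniform ice height function with $h=0$ on the circuit. Indeed, fix the black heights modulo 4. Each bounded face of the graph of equal-$\xi$ edges then allows two choices of white height modulo 4, and every choice lifts to a unique height function. This reproduces Eq.~(\ref{eq.xi}).

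We use the following result of Duminil-Copin \emph{et al.} (Ref.~\cite{DHLRR}, Corollary 1.3 and property B2). Take a rectangle of size $L$ and fixed shape inside $\mathcal D$. Suppose that the diameter of $\mathcal D$, and the distance from the rectangle to its boundary, are both comparable to $L$. For large $L$, the rectangle is crossed lengthwise by a black path of height exactly 2, with probability bounded below independently of $L$.

On such a path $\xi=+$. By monotonicity, the same lower bound on a $\xi=+$ crossing holds for any spins outside $\mathcal D$.

Now consider an annulus around the central face, with radii $2^i$ and $2^{i+1}$. It is locally flat, and a bounded number of rectangle crossings combine into a circuit around it. By positive correlation, a $\xi=+$ circuit exists with probability at least some $p>0$, whatever the spins outside the annulus. This holds for all $i$ above a fixed value. There are of order $\log N$ such annuli, so the probability that none contains a $+$ circuit is $O(N^{-\eta})$ for some $\eta>0$. By symmetry, the same is true of $-$ circuits. The path in Eq.~(\ref{eq.path}) excludes one of the two kinds, and so $q_N=O(N^{-\eta})$.

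\section{Fixing the constant $\alpha$}
\label{app.alpha}

Set $r=\sin u\cos u$, so that $a^2-\bar a^2=\sqrt3\,r$. With $Y$ given by Eq.~(\ref{eq.alpha}), Eq.~(\ref{eq.E2}) reads
\begin{equation}
a^2Z(u)+\bar a^2Z(-u)=\frac{\frac98-\frac12b^2-3\sqrt3\,ru/\pi}{P}-\alpha b^2 .
\label{eq.Zeq}
\end{equation}
A particular solution, symmetric about $\pi/2$, is $E-\alpha b^2/Q$, where
\begin{equation}
E(u)=\frac{Q\big(\frac98-\frac12b^2+3\sqrt3\,wr\big)-\frac92r^2}{PQ^2}.
\end{equation}
Its numerator vanishes at $\pi/3$ and $2\pi/3$. Its only poles in the strip are therefore at the two zeros of $Q$, and they are at most double. L'H\^opital's rule gives $E(\pi/3)=2\sqrt3/\pi-2/3=4Y_0(\pi/3)-2$.

The remainder $F=Z-E+\alpha b^2/Q$ is symmetric about $\pi/2$ and bounded as $|\operatorname{Im}u|\to\infty$. It obeys $a^2F(u)+\bar a^2F(-u)=0$. Equations~(\ref{eq.geom}) and (\ref{eq.alpha}) give $Z(\pi/3)=4Y_0(\pi/3)-2-\alpha$. Since $b^2=Q$ at this point, we have $F(\pi/3)=0$.

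To solve for $F$, define $H$ by $H(0)=1$ and
\begin{equation}
\frac{H'}{H}=\frac{2r-3\sqrt3\,w}{6P}.
\end{equation}
The right side is analytic in the strip and odd about $\pi/2$. Hence $H$ is analytic, has no zeros and is symmetric about $\pi/2$. It obeys $\bar aH(-u)=aH(u)$, as both $H(-u)/H(u)$ and $a/\bar a$ have logarithmic derivative $\sqrt3/(2P)$. At large $|\operatorname{Im}u|$, the ratio $H'/H$ approaches $-\frac13\cot u$ exponentially fast. Thus $|H|$ is of order $e^{-|\operatorname{Im}u|/3}$.

It follows that $F/H^2$ is odd and changes sign under $u\to u+\pi$. So $F/(bH^2)$ is even and $\pi$-periodic, and it vanishes as $|\operatorname{Im}u|\to\infty$. Its only poles are at $Q=0$, and are at most double. It must therefore be a linear function of $b^2$ divided by $Q^2$. The condition $F(\pi/3)=0$ leaves $F=\kappa H^2bP/Q^2$, with $\kappa$ a constant. Equivalently,
\begin{equation}
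\frac{Q^2Z}{H^2bP}=\frac{J}{H^2bP^2}+\kappa,\qquad
J=Q\Big(\frac98-\frac{b^2}2+3\sqrt3\,wr-\alpha b^2P\Big)-\frac92r^2 .
\end{equation}

Let $u_0$ be a zero of $Q$ in the strip. As $Z$ is analytic, the left side has a zero of order at least two at $u_0$. The derivative of $J/(H^2bP^2)$ must vanish there. At $u_0$ we have $b^2=\frac32$, $P=r^2=-\frac34$, $r'=-2$, $P'=Q'=-2r$ and $J=\frac{27}8$. These values give
\begin{equation}
\frac{J'}{J}=\frac{46}{9}r+\frac{4w}{\sqrt3}-\frac23\alpha r,\qquad
\frac{(H^2bP^2)'}{H^2bP^2}=\frac{46}{9}r+\frac{4w}{\sqrt3}.
\end{equation}
The two expressions must agree, and $r\ne0$. Hence $\alpha=0$.

\section{Bounds for a quadrilateral}
\label{app.quad}

Around a quadrilateral, the signs $s_1,\dots,s_4$ change zero, two or four times. Let $p_4$ be the probability of four changes. Counting the changes gives
\begin{equation}
f_{\rm quad}=\frac14\sum_{i=1}^4\la s_is_{i+1}\ra+p_4 .
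\label{eq.fq}
\end{equation}

We first show that $p_4\le1/9$. Condition on the way the surroundings pair the eight external bonds of the ring. This leaves an ice model on four vertices. Four sign changes make the ring's vertices alternately sources and sinks, and they fix all external arrows. This is possible only if every external pair joins adjacent vertices. The graph is then a square with bond multiplicities $(2,2,2,2)$ or $(3,1,3,1)$. These have $2^4+2=18$ and $2\cdot3^2=18$ ice configurations, respectively. In each case, exactly two have four sign changes.

By Eqs.~(\ref{eq.g}) and (\ref{eq.insens}), each $\la s_is_{i+1}\ra$ is within $O(N^{-\eta})$ of its limit on large tori. Averaged over the four corners of a vertex, this product is 1 for a $c$-type vertex and 0 otherwise. Its limit is therefore the density $\rho$ of $c$-type vertices.

For weights $a=b=1$ and $c=2\cos(\zeta/2)$, the logarithm of the partition function per vertex tends to
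\begin{equation}
\phi=\int_0^\infty\frac{\tanh(\zeta t)\,\sinh[(\pi-\zeta)t]}{t\,\sinh\pi t}\,dt .
\end{equation}
This formula is due to Lieb~\cite{LiebF}, with a rigorous proof in Ref.~\cite{DKKMT}, Theorem 1. By convexity in $\ln c$, the density is $\rho=d\phi/d\ln c$ at $\zeta=2\pi/3$. Substituting $y=\pi t/3$,
\begin{equation}
\rho=-\frac{2\sqrt3}{\pi}\int_0^\infty\Big[\frac1{\cosh^22y}-\frac3{\cosh2y}+\frac5{2\cosh2y+1}\Big]dy
=-\frac{2\sqrt3}{\pi}\Big[\frac12-\frac{3\pi}4+\frac{5\pi}{6\sqrt3}\Big].
\end{equation}
With Eq.~(\ref{eq.fq}) and $0\le p_4\le1/9$, this proves Eq.~(\ref{eq.quad}).

\end{document}
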